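\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Cen}{\mathcal C}
\newcommand{\Rt}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\begin{document}

\title{On the least degree of a prime ideal race biased by higher roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$ be odd and squarefree, and let $n_d$ be the least degree of a Galois extension of number fields meeting Hayani's criterion for a Chebyshev bias caused by $2d$-th roots alone. For primes $p$, Hayani proved that $8p^2\le n_p\le 8p(p-1)\mathrm{rad}(p-1)$ and predicted an exact formula. We show that $n_p=p^2(\log p)^{1/2+o(1)}$ for almost all primes $p$. The predicted formula fails for $p=7$ and for almost all $p$. We also prove that such extensions exist for every $d$, with $n_d\le d^{2+o(1)}$, and that the exponent $2$ is correct for all primes and almost all $d$. These results are unconditional.
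\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
Chebyshev's bias is the tendency of primes to favour non-square residue classes. Rubinstein and Sarnak~\cite{RS} measured it by a logarithmic density, assuming the Generalized Riemann Hypothesis (GRH) and a linear independence hypothesis (LI). Ng~\cite{Ng} carried their analysis over to Galois extensions of number fields. In the examples of~\cite{Ng,FJ,Bail}, the bias is produced by square roots in the Galois group and by central zeros of Artin $L$-functions. Building on~\cite{FJ2,Hay1}, Hayani~\cite{Hay} recently showed that roots of higher degree can take over this role.

We recall his setting. Let $L/\Q$ be Galois with group $G^+$, let $K\subset L$, and let $C_1,C_2$ be conjugacy classes of $G=\Gal(L/K)$. Put
\[t=\frac{|G|}{|C_1|}\one_{C_1}-\frac{|G|}{|C_2|}\one_{C_2},\qquad f_\ell(g)=g^\ell,\qquad r_\ell(g)=\#\{h\in G\colon h^\ell=g\}.\]
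Let $\iota$ be the least squarefree $\ell$ with $\mathrm{Ind}_G^{G^+}(t\circ f_\ell)\ne0$, and let $\gamma$ be the least squarefree $\ell$ with $r_\ell(C_1)\ne r_\ell(C_2)$. For odd squarefree $d\ge3$, we write $L/K\in\mathcal E_d$ if $G^+$ has no irreducible symplectic representation and some pair of classes has $\iota=d$ and $\gamma=2d$. (The sign condition in~\cite{Hay} only fixes the order of the two classes.) Under GRH, LI and Artin's conjecture, one of the classes then leads the prime ideal race with logarithmic density in $(1/2,1)$, and the bias is due to $2d$-th roots alone~\cite[Corollary 1.4]{Hay}. Set
\[n_d=\min\{[L:K]\colon L/K\in\mathcal E_d\}.\]
The central result of~\cite{Hay}, Theorem 1.5 there, states that for every odd prime $p$
\begin{equation}\label{old}
8p^2\le n_p\le 8p(p-1)\,\mathrm{rad}(p-1),
\end{equation}
and that $n_3=96$ and $n_5=320$. The upper bound is typically $p^{3-o(1)}$. For composite $d$, it was left open whether $\mathcal E_d$ is non-empty.

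Our main result gives the size of $n_p$ for almost all primes, that is, for all but $o(X/\log X)$ of the primes $p\le X$. Neither side of~\eqref{old} has the right order.

\begin{thm}\label{main}
Let $\varepsilon>0$. For almost all primes $p$,
\[\frac{p^2\sqrt{\log p}}{(\log\log p)^3}\le n_p\le p^2(\log p)^{1/2+\varepsilon}.\]
The lower bound has infinitely many exceptions: $n_p\ll p^2$ for infinitely many primes $p$.
\end{thm}

The second theorem holds for every $d$.

\begin{thm}\label{alld}
There is an absolute constant $C$ such that, for every odd squarefree $d\ge3$, the set $\mathcal E_d$ is non-empty and
\[\frac{d\,\varphi(d)}{\gcd(d,\varphi(d))}\le n_d\le d^2\exp\Bigl(C\sum_{p\mid d}(\log p)^{1/3}\Bigr).\]
The upper bound is obtained with a metabelian group $\Gal(L/K)$. In particular $n_d\le d^{2+o(1)}$ for all $d$, and $n_d=d^{2+o(1)}$ for all primes $d$ and for almost all odd squarefree $d$.
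\end{thm}

As in~\cite{Hay1,Hay}, a finite group $G$ has property $\mathcal P(2d;x,y)$ if $x,y\in G$ have the same order, $r_\ell(x)=r_\ell(y)$ for all squarefree $\ell<2d$, and $r_{2d}(x)<r_{2d}(y)$. Question 3 of~\cite{Hay} asks whether every such group embeds in a symmetric group in such a way that $\iota=d$. The answer is yes.

\begin{thm}\label{embedding}
If $G$ satisfies $\mathcal P(2d;x,y)$, then there is an embedding $G\subset G^+=\mathfrak S_n$ for which the classes of $x$ and $y$ have $\iota=d$. Consequently, $n_d$ is the least order of a group satisfying $\mathcal P(2d;x,y)$ for some $x,y$.
\end{thm}

Question 1 of~\cite{Hay} asks whether $n_p$ always equals the value predicted there,
\[n_p^*=\min\{16n(n-1)P_n\colon n\ge3\text{ odd},\ p\mid n(n-1)\},\]
where $P_n$ is the product of the odd primes less than $p$ that divide $n(n-1)$.

\begin{cor}\label{false}
We have $n_7\le896<2016=n_7^*$, and $n_p<n_p^*$ for almost all primes $p$.
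\end{cor}

\subsection{Method and structure of the paper}
Say that two distinct primes $p,q$ are \emph{$M$-linked} if
\[bp-cq=a\quad\text{for some integers with } 1\le b,c\le M,\ |a|\le M.\]
We show that, for most $p$, the ratio $n_p/p^2$ is essentially the least $M$ for which $p$ is $M$-linked to a larger prime. There are about $M^2$ integers $(bp-a)/c$ to try, which explains the threshold $\sqrt{\log p}$.

In \S\ref{analytic} we establish this threshold. As in~\cite{GT}, we place the primes inside a sifted set that behaves randomly. We then use an eigenvalue bound for independent sets in the manner of Hoffman, together with an estimate of Tropp~\cite{Tropp}.

In \S\ref{constructions} we prove Theorem~\ref{embedding} and the upper bounds. The main step encodes given integers, through their binary digits, as numbers of square roots in a small $2$-group. The use of an auxiliary prime $q>p$ extends the treatment of Sophie Germain primes in~\cite{Hay}.

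In \S\ref{lower} we prove the lower bounds. A small group satisfying $\mathcal P(2p;x,y)$ either links $p$ to a larger prime, or has numbers of square roots of a very restricted shape. The second alternative is close in spirit to the work of Neumann~\cite{Neu} and Eberhard~\cite{Eb} on commuting probabilities. The classification of finite simple groups enters only through a bound of Guralnick and Robinson~\cite{GR}.

\subsection*{Notation and conventions}
\begin{itemize}
\item All groups are finite. We write $\Z_n$ for the cyclic group of order $n$ and $\Cen_G(\cdot)$ for centralizers. The $2$-rank of a group is the largest $r$ such that it contains $\Z_2^r$.
\item $\Rt_n^G(g)$ is the set of $n$-th roots of $g$ in $G$, and $r_n^G(g)$ is its size. Given $x$ and $y$, we put $\Delta_n^G=r_n^G(y)-r_n^G(x)$. The superscript $G$ is often omitted.
\item $X$ is a large real number, $\Lambda=\log X$ and $\lambda=\log\log X$. The functions $\varphi$, $\mu$ and $\omega$ have their usual arithmetic meaning.
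\end{itemize}

\section{Analytic estimates for linked primes}\label{analytic}
\subsection{Below the threshold}
\begin{lem}\label{fewlinked}
For $2\le M\le\Lambda$, the number of primes in $(X/2,X]$ that are $M$-linked to a larger prime is $O(M^2\lambda^2X/\Lambda^2)$.
\end{lem}
\begin{proof}
Fix $a,b,c$ and put $e=\gcd(b,c)$. We may assume that $e\mid a$, and that $a\ne0$ because $q>p>M$. The solutions of $bp-cq=a$ are $p=p_0+jc/e$, $q=q_0+jb/e$, with $j$ in an interval of length $Xe/(2c)$. These two linear forms have determinant $\pm a/e\ne0$. By Brun's upper bound sieve~\cite[Chapter 2]{HR}, they are both prime for
\[\ll\frac{Xe}{c\Lambda^2}\prod_{\ell\mid abc}\Bigl(1-\frac1\ell\Bigr)^{-2}\ll\frac{Xe\lambda}{c\Lambda^2}\]
values of $j$, the product being over primes. Sum over the at most $2M/e$ values of $a$, and then over $b,c\le M$.
\end{proof}

\subsection{Above the threshold}
\begin{prop}\label{manylinked}
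Fix $0<\eta<1/2$ and let $M=\Lambda^{1/2+\eta}$. If $\mathcal A$ is a set of primes in $(X/2,X]$, no two of which are $M$-linked, then $|\mathcal A|\ll_\eta X\Lambda^{-1-\eta/4}$.
\end{prop}

For a real symmetric matrix $E$ indexed by a finite set $F$, let $\|E\|$ be its operator norm, $\|E\|_{\rm col}$ the largest Euclidean norm of a column, and $\|E\|_{\max}$ the largest absolute value of an entry. Let $E_R$ be the principal submatrix indexed by $R\subset F$. We use the following form of~\cite[Theorem 1.1]{Tropp}. If $R'$ contains each element of $F$ independently with probability $\delta$, and $k\ge\max(2,2\log|F|)$, then
\begin{equation}\label{tropp}
\bigl(\E\|E_{R'}\|^k\bigr)^{1/k}\ll k\|E\|_{\max}+\sqrt{\delta k}\,\|E\|_{\rm col}+\delta\|E\|,
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Proposition~\ref{manylinked}]
Put $\theta=\eta/60$. Implied constants may depend on $\eta$.

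\emph{Step 1: a set that grows little under multiplication.} Call a positive integer smooth if its prime factors are at most $\Lambda^\theta$. Let $B$ be the set of smooth integers up to $M$. By Dickman's theorem, $|B|\gg M$. Let $F^*$ be the set of smooth integers in which every prime has exponent less than $\lceil\Lambda^\theta\log_2M\rceil$. Then
\[|BF^*|\le(1+\Lambda^{-\theta})^{\Lambda^\theta}|F^*|\le3|F^*|,\qquad \max F^*\le2^{\Lambda^{3\theta}}.\]
Hence there is $Z\le2^{\Lambda^{3\theta}}$ such that $F=F^*\cap[Z,2Z)$ has $\gg\Lambda^{-3\theta}|F^*|$ elements. For large $X$ this gives
\begin{equation}\label{F}
|BF|\ll\Lambda^{3\theta}|F|,\qquad M^2\le|F|\le\exp(\Lambda^{2\theta}).
\end{equation}

Let $U=\lceil2X/Z\rceil$, let $u$ be uniform in $[0,U)$, and put $S=\{n\in F\colon\lfloor nu\rfloor\in\mathcal A\}$. Since $2X\le nU\le6X$ for $n\in F$,
\begin{equation}\label{ES}
\E|S|\ge|F||\mathcal A|/(6X).
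\end{equation}
There are no distinct $n,n'\in S$ with $bn=cn'$ and $b,c\in B$. Indeed, we would have $u>1$, so the primes $p=\lfloor nu\rfloor$ and $q=\lfloor n'u\rfloor$ would be distinct, and $|bp-cq|<M$.

\emph{Step 2: a spectral decomposition.} Put $D=\Lambda^{\eta/2}$ and $\tau=3M^2/D$. For $n,n'\in F$, let $A_0(n,n')$ count the pairs $(b,c)\in B^2$ with $bn=cn'$. Let $A(n,n')$ count those that also satisfy $b\ne c$ and $\gcd(b,c)\le D$. By Step 1, $A_S=0$. The entries of $A$ are at most $D$, since $(b,c)$ is determined by $b/c$ and $\gcd(b,c)$. Its row sums are at most $M^2$. The symmetric matrix $A_0-A$ has non-negative entries and row sums at most $M+\sum_{e>D}(M/e)^2\le\tau$, so $\|A_0-A\|\le\tau$.

Let $\kappa=|B|^2/|BF|$, so that $\kappa\le M^2/|F|\le1$. For a real vector $v$, the Cauchy--Schwarz inequality gives
\[v^{\mathsf T}A_0v=\sum_{m\in BF}\Bigl(\sum_{\substack{b\in B,\ n\in F\\ bn=m}}v_n\Bigr)^2\ge\kappa\Bigl(\sum_{n\in F}v_n\Bigr)^2.\]
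Thus all eigenvalues of $A_1=A-\kappa\one\one^{\mathsf T}$ are at least $-\tau$. Also $\|A_1\|_{\rm col}\le M\sqrt D+\kappa\sqrt{|F|}\le2M\sqrt D$.

Write $A_1=A_2+E$, where $A_2$ is the part of the spectral decomposition of $A_1$ with eigenvalues greater than $\tau$. In the positive semidefinite order, $0\preceq A_2\preceq A_1^2/\tau$ and $E^2\preceq A_1^2$. So the diagonal entries of $A_2$, and therefore all its entries, are $O(D^2)$. We obtain
\begin{equation}\label{Enorms}
\|E\|_{\max}\ll D^2,\qquad\|E\|_{\rm col}\le2M\sqrt D,\qquad\|E\|\le\tau.
\end{equation}
For any $R$ with $S\subset R\subset F$, we have $0=\one_S^{\mathsf T}A\one_S\ge\kappa|S|^2-\|E_R\||S|$. Hence
\begin{equation}\label{hoffman}
|S|\le\|E_R\|/\kappa.
\end{equation}

\emph{Step 3: a nearly independent set containing $S$.} Write $u=j+\xi$ with $j=\lfloor u\rfloor$, and condition on $\xi$. Then $j$ is uniform in $\{0,\dots,U-1\}$, and $\lfloor nu\rfloor=nj+a_n$ with $a_n=\lfloor n\xi\rfloor$. Put
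\[k=2\lceil\Lambda^{2\theta}\rceil,\qquad h=\lceil\Lambda^{5\theta}\rceil,\qquad w=\exp(\Lambda^{5\theta}),\qquad z=\exp(\Lambda^{1-6\theta}).\]
Let $\Pi$ be the product of the primes in $(w,z]$, and let $\delta=\varphi(\Pi)/\Pi\asymp\Lambda^{11\theta-1}$. Define
\[F_\xi=\{n\in F\colon\gcd(n,a_n)=1\},\qquad R=\{n\in F_\xi\colon\gcd(nj+a_n,\Pi)=1\}.\]
The primes of $\mathcal A$ exceed $2Z$ and $z$, so $S\subset R$.

For distinct $n,n'\in F_\xi$, the reduced fractions $a_n/n$ and $a_{n'}/n'$ are different. Therefore $0<|na_{n'}-n'a_n|<4Z^2<w$. So if $I\subset F_\xi$ has $i\le k$ elements, the polynomial $\prod_{n\in I}(nj+a_n)$ has exactly $i$ roots modulo each prime $\ell\mid\Pi$. A given $e\mid\Pi$ thus divides its value with probability $i^{\omega(e)}(1/e+O(1/U))$. Since $\sum_{\ell\mid\Pi}1/\ell\le\lambda$, inclusion--exclusion truncated at $\omega(e)=h$ (the Bonferroni inequalities) gives
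\begin{equation}\label{kwise}
\Pr(I\subset R)=\prod_{\ell\mid\Pi}\Bigl(1-\frac i\ell\Bigr)+O\Bigl(\sum_{\nu\ge h}\frac{(k\lambda)^\nu}{\nu!}+\frac{(kz)^h}U\Bigr)=\delta^i+O\Bigl(\frac{k^2}w\Bigr).
\end{equation}

\emph{Step 4: comparison of traces.} Let $R'$ be as in~\eqref{tropp}. The trace of $E_R^k$ is the sum of the products $E(n_1,n_2)\cdots E(n_k,n_1)$ over $n_1,\dots,n_k\in R$. By~\eqref{F}, \eqref{Enorms} and~\eqref{kwise}, replacing $R$ with $R'\cap F_\xi$ changes its expectation by
\[\ll(|F|\,\|E\|_{\max})^kk^2/w\le\exp\bigl(O(\Lambda^{4\theta})-\Lambda^{5\theta}\bigr)=o(1).\]
As $k$ is even, it follows that $\E\|E_R\|^k\le|F|\,\E\|E_{R'}\|^k+1$. Now $|F|^{1/k}\le2$, so~\eqref{tropp} and~\eqref{Enorms} give, uniformly in $\xi$,
\[\E\|E_R\|\ll\Lambda^{\eta+2\theta}+\Lambda^{5\eta/4+13\theta/2}+\Lambda^{3\eta/2+11\theta}\ll\Lambda^{3\eta/2+11\theta}.\]
By~\eqref{F} we have $\kappa\gg\Lambda^{1+2\eta-3\theta}/|F|$. Hence~\eqref{ES} and~\eqref{hoffman} yield $|\mathcal A|\ll X\Lambda^{-1-\eta/2+14\theta}$, and $14\theta<\eta/4$.
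\end{proof}

\section{Group-theoretic constructions}\label{constructions}
\subsection{Roots and cyclic subgroups}
For $g\in G$ of order $m$, let $c_e(g)$ be the number of cyclic subgroups of order $em$ that contain $g$.

\begin{lem}\label{cyclic}
Let $n$ be squarefree. Every $n$-th root of $g$ has order $em$ for some $e\mid n$ with $\gcd(n/e,m)=1$. For each such $e$, every cyclic subgroup of order $em$ containing $g$ has exactly $\varphi(em)/\varphi(m)$ generators that are $n$-th roots of $g$.
\end{lem}
\begin{proof}
A root of order $o$ satisfies $o=m\gcd(o,n)$, which gives the first claim. In the second, $h\mapsto h^n$ maps the generators of the subgroup to the generators of $\langle g\rangle$. It commutes with the transitive actions of $(\Z/em\Z)^\times$ on these two sets, so its fibres have equal size.
\end{proof}

Thus $r_n(g)=\sum_ec_e(g)\varphi(em)/\varphi(m)$, summed over the $e$ in the lemma, which include $e=n$. In particular, $r_n(g)$ depends only on the conjugacy class of $\langle g\rangle$. By induction on $n$, if $G$ satisfies $\mathcal P(2d;x,y)$ and $x,y$ have order $m$, then
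\begin{equation}\label{cequal}
c_n(x)=c_n(y)\ \text{ for squarefree } n<2d,\qquad\Delta_{2d}=\frac{\varphi(2dm)}{\varphi(m)}\bigl(c_{2d}(y)-c_{2d}(x)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{embedding}}
By~\eqref{cequal} we have $c_{2d}(y)>0$. So $y$ lies in a cyclic subgroup $W$ of order $dm$, and $W$ has a generator $w$ with $w^d=y$.

We build a $G$-set by the triangular procedure familiar from Artin's induction theorem. Let $V$ be a cyclic subgroup of order $j$. An element $g$ of order at least $j$ fixes $[N_G(V):V]$ points of $G/V$ if $\langle g\rangle$ is conjugate to $V$, and no point otherwise. Start with $\Omega=G/W$. For $j=dm-1,\dots,1$ in turn, replace $\Omega$ by $|G|$ copies of itself, and then add orbits $G/V$, with $V$ cyclic of order $j$, until all elements of order $j$ have equally many fixed points. This is possible because $[N_G(V):V]$ divides $|G|$, and it preserves the equalities obtained earlier. Finally add a regular orbit, so that $G$ embeds in $G^+=\mathfrak S(\Omega)$.

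The cycle type of a permutation is determined by the numbers of fixed points of its powers. Hence:
\begin{enumerate}
\item elements of $G$ of the same order less than $dm$ are conjugate in $G^+$;
\item an element of order $dm$ has a fixed point if and only if it generates a conjugate of $W$.
\end{enumerate}
Let $C_1\ni x$ and $C_2\ni y$. For each conjugacy class $C^+$ of $G^+$, Frobenius reciprocity gives
\begin{equation}\label{frob}
\bigl\langle\mathrm{Ind}_G^{G^+}(t\circ f_\ell),\one_{C^+}\bigr\rangle=|\Rt^G_\ell(x)\cap C^+|-|\Rt^G_\ell(y)\cap C^+|.
\end{equation}
Let $\ell<d$ be squarefree. The $\ell$-th roots of $x$ and $y$ have order less than $dm$. By Lemma~\ref{cyclic} and~\eqref{cequal}, $x$ and $y$ have equally many $\ell$-th roots of each order. So~\eqref{frob} vanishes, by (1).

Now let $\ell=d$ and let $C^+$ contain $w$. By (2), a $d$-th root of $x$ in $C^+$ would generate a conjugate of $W$. Then $\langle x\rangle$ and $\langle y\rangle$ would be conjugate in $G$, contrary to $\Delta_{2d}\ne0$. So~\eqref{frob} is negative, and $\iota=d$.

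Symmetric groups occur as Galois groups over $\Q$, and all their representations are realizable over $\Q$. Hence $G\cong\Gal(L/K)$ for some $L/K\in\mathcal E_d$. Conversely, let $L/K\in\mathcal E_d$. Then~\eqref{frob} with $\ell=1$ shows that $C_1$ and $C_2$ lie in one class of $G^+$. Their elements therefore have the same order, and $\gamma=2d$ gives $\mathcal P(2d;x,y)$ for suitable $x,y$.\qed

\subsection{$2$-groups with prescribed numbers of square roots}
\begin{defi}
A \emph{frame} of rank $k$ consists of a $2$-group $T$, a homomorphism $\epsilon\colon T\to\F_2^k$, and distinct central involutions $x,y\in\ker\epsilon$. Its \emph{weight} at $\sigma\in\F_2^k$ is
\[\#\{s\in\epsilon^{-1}(\sigma)\colon s^2=y\}-\#\{s\in\epsilon^{-1}(\sigma)\colon s^2=x\}.\]
\end{defi}

The next proof splits the variables of a Boolean function into blocks, a device borrowed from the study of multiplicative complexity (see~\cite{BPP}).

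\begin{lem}\label{boolean}
For every $f\colon\F_2^n\to\{0,\pm1\}$ there is a frame $T_0$ of rank $n$ whose weight function is a positive multiple of $f$, and such that $\log|T_0|\ll2^{n/3}$.
\end{lem}
\begin{proof}
Write $f=(-1)^{g_0}\one_{g_1=0}$ with $g_0,g_1\colon\F_2^n\to\F_2$. Split $\{1,\dots,n\}$ into blocks $I_1,I_2,I_3$ of size at most $\lceil n/3\rceil$. With $\sigma^I=\prod_{i\in I}\sigma_i$, expand
\[g_j(\sigma)=\sum_{I\subset I_1,\,J\subset I_2,\,K\subset I_3}g_{j,I,J,K}\,\sigma^I\sigma^J\sigma^K.\]
Let $V$ be the $\F_2$-space with a coordinate $u_I$ for each set $I$ contained in a block, and a coordinate $w_{j,K}$ for each $j\in\{0,1\}$ and $K\subset I_3$. Define $\epsilon(v)=(u_{\{1\}},\dots,u_{\{n\}})$. Put $Q_j=\sum_Kw_{j,K}u_K$ for $j=0,1$, and let $Q_2,\dots,Q_b$ be the polynomials
\[u_\emptyset+1,\qquad u_I+u_{\{\min I\}}u_{I\setminus\{\min I\}}\quad(|I|\ge2),\qquad w_{j,K}+\sum_{I,J}g_{j,I,J,K}\,u_Iu_J.\]
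Each fibre $\epsilon^{-1}(\sigma)$ contains exactly one common zero of $Q_2,\dots,Q_b$. At that point $Q_0=g_0(\sigma)$ and $Q_1=g_1(\sigma)$.

The map $Q=(Q_0,\dots,Q_b)$ from $V$ to $Z=\F_2^{b+1}$ has degree at most $2$. Since $\alpha=\alpha^2$ in $\F_2$, there is a bilinear map $\beta\colon V\times V\to Z$ with $\beta(v,v)=Q(v)+Q(0)$. Let $T_0=V\times Z$, with the group law
\[(v,z)(v',z')=(v+v',z+z'+\beta(v,v')),\]
and put $\epsilon(v,z)=\epsilon(v)$. Let $e_0=(1,0,\dots,0)$, $y=(0,Q(0))$ and $x=(0,Q(0)+e_0)$. These elements are central, and they are non-trivial because of the coordinate $u_\emptyset+1$. The square of $(v,z)$ equals $y$ exactly when $Q(v)=0$, and equals $x$ exactly when $Q(v)=e_0$. So the weight at $\sigma$ is $|Z|f(\sigma)$. Both $V$ and $Z$ have dimension $O(2^{n/3})$.
\end{proof}

\begin{prop}\label{frames}
Let $k\in\{1,2\}$ and $H\ge2$, and let $(a_\sigma)_{\sigma\in\F_2^k}$ be integers with $|a_\sigma|\le H$. There is a frame $T$ of rank $k$ whose weight function is a positive multiple of $(a_\sigma)$, and such that
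\[|T|\le H\exp\bigl(O((\log H)^{1/3})\bigr).\]
\end{prop}
\begin{proof}
Let $h=\lfloor\log_2H\rfloor$ and define $\nu$ by $2^{\nu-1}\le h<2^\nu$. Put $h_i=2^{i-1}$ for $i<\nu$ and $h_\nu=h+1-2^{\nu-1}$. These numbers have sum $h$, and every integer in $[0,h]$ is the sum of some of them. Binary expansion therefore gives $f\colon\F_2^k\times\F_2^\nu\to\{0,\pm1\}$ with
\[a_\sigma=\sum_{\tau\in\{0,1\}^\nu}f(\sigma,\tau)\,2^{\tau_1h_1+\dots+\tau_\nu h_\nu}.\]
Let $T_0$ be the frame that Lemma~\ref{boolean} attaches to $f$, and write its homomorphism as $s\mapsto(\sigma(s),\tau(s))$. Let $B=\prod_i\Z_{2^{h_i+1}}$ and $T=B\rtimes T_0$, where $s$ inverts the $i$-th factor if $\tau_i(s)=1$ and centralizes it otherwise. Keep $x,y$ and put $\epsilon(bs)=\sigma(s)$.

For $g\in\{x,y\}$, we have $(bs)^2=g$ if and only if $s^2=g$ and $s$ inverts $b$. The number of $b\in B$ inverted by $s$ is $2^{\nu+\sum\tau_i(s)h_i}$, so the weights are as required. Finally, $|B|=2^{h+\nu}\le2hH$ and $\log|T_0|\ll h^{1/3}$.
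\end{proof}

\subsection{Groups satisfying $\mathcal P(2d;x,y)$ and the upper bounds}
\begin{lem}\label{semidirect}
Let $T$ be a frame of rank $k$ with weights $a_\sigma$, and let $p_1,\dots,p_k$ be odd primes. Let $G=(\Z_{p_1}\times\dots\times\Z_{p_k})\rtimes T$, where $s\in T$ acts on the $i$-th factor by $(-1)^{\epsilon_i(s)}$. For every odd $e$,
\[\Delta_e^G=0,\qquad\Delta_{2e}^G=\sum_\sigma a_\sigma\prod_{\sigma_i=1}p_i\prod_{\sigma_i=0}\gcd(e,p_i).\]
\end{lem}
\begin{proof}
Multiplication by the central involution $xy$ exchanges the $e$-th roots of $x$ and of $y$. Next, let $g\in\{x,y\}$ and $u\in\prod\Z_{p_i}$. If $(us)^{2e}=g$, then $s^{2e}=g$, and so $s^2=g$ because $T$ is a $2$-group. For such $s$, the remaining condition is $(u\,sus^{-1})^e=1$. It has $p_i$ solutions in an inverted factor and $\gcd(e,p_i)$ solutions in a centralized one.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{alld}]
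For each prime $p\mid d$, apply Proposition~\ref{frames} to $(a_0,a_1)=(p,-1)$, and form $G_p=\Z_p\rtimes T$ with its involutions $x_p,y_p$. Then $|G_p|\le p^2\exp(C(\log p)^{1/3})$. In the notation of the proofs above, $\Z_p\times B\times Z$ is an abelian normal subgroup with quotient $V$, so $G_p$ is metabelian. By Lemma~\ref{semidirect}, for odd $e$ the number $\Delta_{2e}^{G_p}$ is a positive multiple of $\gcd(e,p)-1$. Thus, for squarefree $n$, the number $\Delta_n^{G_p}$ is positive if $2p\mid n$ and zero otherwise.

Let $Z_0\subset\prod_{p\mid d}G_p$ be the central subgroup formed by the products of an even number of the elements $x_py_p$. Put $G=(\prod G_p)/Z_0$. Consider the tuples $(g_p)$ with $g_p\in\{x_p,y_p\}$. Those with an even number of entries $x_p$ form one coset $y$ of $Z_0$, and the others form a coset $x$. Both $x$ and $y$ have order $2$ in $G$. Counting roots in $\prod G_p$ gives
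\[\Delta_n^G=\frac1{|Z_0|}\prod_{p\mid d}\Delta_n^{G_p}.\]
For squarefree $n$, this is positive if $2d\mid n$ and zero otherwise. So $G$ satisfies $\mathcal P(2d;x,y)$, and Theorem~\ref{embedding} applies. Finally, by H\"older's inequality, $\sum_{p\mid d}(\log p)^{1/3}\le\omega(d)^{2/3}(\log d)^{1/3}=o(\log d)$.
\end{proof}

\begin{exe}\label{mersenne}
Let $p$ be a Mersenne prime, and let
\[N=\langle a,u\mid a^{2(p+1)}=u^4=1,\ uau^{-1}=a^{-1}\rangle,\qquad x=a^{p+1},\qquad y=u^2.\]
The elements $1,x,y,xy$ have respectively $4$, $4$, $4(p+1)$ and $0$ square roots in $N$. Adjoin a central element $v$ with $v^2=x$. The group $T=N\cup Nv$, with $\ker\epsilon=N$, is a frame of order $16(p+1)$ with weights $(4p,-4)$. Hence $n_p\le16p(p+1)$. In particular, $n_7\le896$.
\end{exe}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Suppose that $bp-cq=a$ links $p$ to a prime $q>p$, with coefficients bounded by $M\ge2$. Apply Proposition~\ref{frames} to $(a_{00},a_{10},a_{01},a_{11})=(a,-b,c,0)$, and form $G=(\Z_p\times\Z_q)\rtimes T$. For odd $e\le p$ we have $\gcd(e,q)=1$, so $\Delta_{2e}$ is a positive multiple of
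\[(a+cq)\gcd(e,p)-bp=bp\bigl(\gcd(e,p)-1\bigr).\]
Thus $G$ satisfies $\mathcal P(2p;x,y)$, and
\begin{equation}\label{linkbound}
n_p\le pqM\exp\bigl(O((\log M)^{1/3})\bigr).
\end{equation}
Take $M=\Lambda^{1/2+\eta}$ with $0<\eta<\min(\varepsilon,1/2)$. Let $\mathcal A$ be the set of primes $p\in(X/2,X]$ that are not $M$-linked to any prime in $(p,X]$. Proposition~\ref{manylinked} gives $|\mathcal A|=o(X/\Lambda)$. For the other primes in $(X/2,X]$, \eqref{linkbound} gives $n_p\le p^2(\log p)^{1/2+\varepsilon}$ once $X$ is large. Summing over dyadic intervals proves the upper bound.

By Zhang's theorem~\cite{Zhang}, there are infinitely many pairs of primes $p<q$ with $q-p$ bounded. For these, \eqref{linkbound} gives $n_p\ll p^2$.
\end{proof}

\section{Lower bounds for the order of groups satisfying $\mathcal P(2d;x,y)$}\label{lower}
\subsection{Congruences for root counts}
The following lemma extends the divisibility argument of~\cite[\S4.1]{Hay} to composite $d$.

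\begin{lem}\label{gap}
If $G$ satisfies $\mathcal P(2d;x,y)$, then $\Delta_{2d}\ge d\varphi(d)/\gcd(d,\varphi(d))$.
\end{lem}
\begin{proof}
Let $p$ be a prime dividing $d$ but not $\varphi(d)$, and put $n=2d/p$. Let $g\in\{x,y\}$ have order $m$. The cyclic subgroups of order $2dm$ containing $g$ correspond, through $(U,V)\mapsto UV$, to the pairs of cyclic subgroups $U,V\ni g$ of orders $pm$ and $nm$ that centralize each other.

Fix $U$. The group $U/\langle g\rangle$ has order $p$ and acts by conjugation on the set of all $V$. The automorphisms of $V$ fixing $g$ form a group of order $\varphi(nm)/\varphi(m)$. This is a product of factors $\ell$ or $\ell-1$ over the primes $\ell\mid n$, so it is prime to $p$. Hence $U$ centralizes every $V$ that it normalizes. Summing over $U$ gives
\[c_{2d}(g)\equiv c_p(g)c_n(g)\pmod p.\]
By~\eqref{cequal}, $c_{2d}(y)-c_{2d}(x)$ is therefore a positive multiple of $d/\gcd(d,\varphi(d))$. It remains to note that $\varphi(2dm)\ge\varphi(d)\varphi(m)$.
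\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{alld}]
The lower bound follows from Lemma~\ref{gap}, since $|G|\ge\Delta_{2d}$. If $d$ is squarefree and a prime $p$ divides $\gcd(d,\varphi(d))$, then $p(jp+1)\mid d$ for some $j\ge1$. So the sum of $\log\gcd(d,\varphi(d))$ over squarefree $d\le X$ is
\[\ll X\sum_p\min\Bigl(\frac1p,\frac\Lambda{p^2}\Bigr)\log p\ll X\lambda.\]
Thus $\gcd(d,\varphi(d))=d^{o(1)}$ for almost all $d$. This gcd equals $1$ when $d$ is prime.
\end{proof}

We need three more facts. The first is a variant of the formulas in~\cite[\S4.1]{Hay}.

\begin{lem}\label{facts}
Let $g$ be an element of order $m$ in a group $\Gamma$.
\begin{enumerate}
\item If $\gcd(f,nm)=1$, then $r_{nf}(g)$ is the number of commuting pairs $(s,u)$ with $s^n=g$ and $u^f=1$.
\item $r_n(g)$ is divisible by $\gcd(n,|\Cen_\Gamma(g)|)$.
\item If $\Cen_\Gamma(g)$ has $2$-rank $r$, then $r_2(g)$ is divisible by $2^{\lceil r/2\rceil}$.
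\end{enumerate}
\end{lem}
\begin{proof}
For (1), the map $h\mapsto(h^f,h^{nm})$ is a bijection, by the Chinese remainder theorem. Part (2) is Frobenius's theorem~\cite[Theorem 9.1.1]{Hall}, applied in $\Cen_\Gamma(g)$.

For (3), let $E\cong\Z_2^r$ centralize $g$, and let $s^2=g$. Then $s$ acts on $E_s=E\cap sEs^{-1}$ with order at most $2$, so $|\Cen_E(s)|\ge|E_s|^{1/2}$. The coset $sE$ contains $|\Cen_E(s)|$ square roots of $g$. Conjugation by $E$ permutes the $[E:E_s]$ left cosets in $EsE$ transitively. So the number of square roots of $g$ in $EsE$ is $[E:E_s]|\Cen_E(s)|$, which is a power of $2$ and is at least $|E|^{1/2}$. Now sum over the double cosets that contain a square root.
\end{proof}

\subsection{Passing to the centralizer of the $p$-Sylow}
From now on $M=\sqrt\Lambda/\lambda^3$. Our aim is the following converse to~\eqref{linkbound}.

\begin{prop}\label{converse}
With $O(X\exp(-\sqrt\Lambda/4))$ exceptions, every prime $p\in(X/2,X]$ with $n_p\le Mp^2$ is $M$-linked to a larger prime.
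\end{prop}

Fix a prime $p\in(X/2,X]$ and a group $G$ satisfying $\mathcal P(2p;x,y)$ with $|G|\le Mp^2$. Let $m$ be the order of $x$ and $y$. By Lemma~\ref{gap}, $r_{2p}(y)\ge p(p-1)\ge|G|/(2M)$. Every generator of a conjugate of $\langle y\rangle$ has this same number of $2p$-th roots, so there are at most $2M$ such generators. Therefore
\begin{equation}\label{small}
[G:\Cen_G(y)]\le2M,\qquad m\le2\varphi(m)^2\le8M^2<p.
\end{equation}

\begin{lem}\label{N}
A $p$-Sylow $P$ of $G$ is normal and has order $p$. We have $\Cen_G(P)=P\times N$, where $N\lhd G$, $x,y\in N$ and $|N|\le Mp$. For squarefree $n<2p$ prime to $p$, the number $\Delta_n^N$ is divisible by $p$. Moreover, $\Delta_2^N=bp$ with $1\le b\le M$.
\end{lem}
\begin{proof}
Since $c_{2p}(y)>0$, the order of $P$ is $p$ or $p^2$. The class of $y$ has fewer than $p$ elements, so every $p$-element centralizes $y$. As $r_p(x)=r_p(y)$, Lemma~\ref{facts}(1) shows that every element of order $p$ centralizes $x$. An automorphism of order prime to $p$ of the abelian group $P$ that fixes the elements of order $p$ is trivial. Let $g\in\{x,y\}$.

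Suppose that $|P|=p^2$. Then $P$ has index at most $M<p$, so it is normal, and by the above it centralizes $g$. Let it act on $\Rt_2(g)$ by conjugation. If $s$ and $sa$ are square roots of $g$ with $a\in P$, then $s$ inverts $a$. Writing $a=a_1^2$ with $a_1\in\langle a\rangle$, we get $sa=a_1^{-1}sa_1$. So there are at most $[G:P]<p$ orbits. The numbers of orbits of sizes $1$, $p$ and $p^2$ are thus the base $p$ digits of $r_2(g)$, and they are the same for $x$ and $y$. By Lemma~\ref{facts}(1), the contribution of an orbit to $r_{2p}(g)$ depends only on its size. This gives $\Delta_{2p}=0$, a contradiction.

Hence $|P|=p$. By the Schur--Zassenhaus theorem, $\Cen_G(P)=P\times N$, where $N$ consists of the elements of $\Cen_G(P)$ of order prime to $p$. For $p\nmid n$, the set of fixed points of $P$ on $\Rt_n^G(g)$ is $\Rt_n^N(g)$. So $\Delta_n^N\equiv\Delta_n^G\pmod p$.

Let $\nu$ be the number of $p$-Sylows of $G$. They all lie in $\Cen_G(g)$ and are conjugate there, so Lemma~\ref{facts}(1) gives
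\[r_{2p}^G(g)=r_2^G(g)+(p-1)\nu\,r_2^N(g).\]
Thus $\Delta_2^N$ is a positive multiple of $p$, and $p\le\Delta_2^N\le|N|\le Mp$. It follows that $\nu\le[G:PN]\le M<p$, so $\nu=1$. Then $P$ and $N$ are normal in $G$.
\end{proof}

\begin{lem}\label{bigprime}
If a prime $q>p$ divides $|N|$, then $p$ and $q$ are $M$-linked.
\end{lem}
\begin{proof}
A $q$-Sylow $Q$ of $N$ has order $q$ and index less than $M$, so it is normal. If $s^2=g$, the square roots of $g$ in $sQ$ correspond to the elements of $Q$ inverted by $s$. So each coset of $Q$ contains $0$, $1$ or $q$ square roots of $g$. Therefore $bp=a+cq$ with $|a|,|c|\le M$, and $c\ge1$ because $p>M$.
\end{proof}

Until the end of \S\ref{shape} we assume that $|N|$ has no prime factor greater than $p$. The equalities $\Delta^G_{2e}=0$ for odd squarefree $e<p$ then restrict $|N|$ severely.

\begin{lem}\label{radical}
The integer $|N|$ has $O(\lambda)$ distinct prime factors, each of them at most $32M^4$.
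\end{lem}
\begin{proof}
By~\eqref{small}, the integer $D=2m[G:\Cen_G(y)][G:PN]$ is at most $32M^4$. Call a prime \emph{ordinary} if it divides $|N|$ but not $D$. An ordinary prime $\ell$ divides $|\Cen_G(y)|$, so $r_\ell(x)=r_\ell(y)>1$ by Lemma~\ref{facts}(1). Thus each of $x$ and $y$ commutes with an element of order $\ell$, and such elements lie in $N$.

For a product $e<p$ of distinct ordinary primes, put $b_e=\Delta_{2e}^N/p$. This is an integer with $|b_e|\le M$, and $b_1=b\ne0$. By Lemma~\ref{facts}(2) it is divisible by $e$. Hence $b_e=0$ when $e>M$.

Now let $ef<p$ be a product of distinct ordinary primes. By Lemma~\ref{facts}(1), the sum $\sum_{f'\mid f}\mu(f/f')r^N_{2ef'}(g)$ counts the commuting pairs $(s,u)$ in $N$ with $s^{2e}=g$ and $u$ of order exactly $f$. This count is divisible by $\varphi(f)$, which is prime to $p$. So
\begin{equation}\label{mobius}
\varphi(f)\ \text{ divides }\ \sum_{f'\mid f}\mu(f/f')\,b_{ef'}.
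\end{equation}
If $\ell>M$ is ordinary, the choice $e=1$, $f=\ell$ gives $\ell-1\mid b$. So all ordinary primes are at most $M+1$.

Next, let $e$ be the largest index with $b_e\ne0$, so that $e\le M$. Suppose that there are $\lfloor\log_2M\rfloor+1$ ordinary primes not dividing $e$, and let $f$ be their product. Then $ef\le\exp(O(\lambda^2))<p$, and~\eqref{mobius} gives $\varphi(f)\mid b_e$. This is impossible, since $\varphi(f)>M$. As $De$ has $O(\lambda)$ prime factors, the lemma follows.
\end{proof}

Let $\mathcal N$ be the set of positive integers up to $MX$ that satisfy the conclusion of Lemma~\ref{radical}. It is closed under taking divisors, and $|\mathcal N|\le\exp(O(\lambda^2))$.

\subsection{The possible numbers of square roots in $N$}\label{shape}
Put $w=(2M^2)^4$, and let $Y$ be the set of elements of $N$ with at most $w$ conjugates in $N$. The next lemma combines the count of Brauer and Fowler~\cite{BF} with Ruzsa's covering argument.

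\begin{lem}\label{cells}
There is a partition of $N$ into at most $2M$ cells such that $s^{-1}s'\in Y$ whenever $s,s'$ lie in the same cell. In particular, $|\Gamma\cap Y|\ge|\Gamma|/(2M)$ for every subgroup $\Gamma$ of $N$.
\end{lem}
\begin{proof}
The set $I=\Rt_2^N(y)$ has at least $p\ge|N|/M$ elements. If $s,su\in I$, then $s^{-1}us=u^{-1}$. So each $u\in N$ has at most $\min(|I|,|\Cen_N(u)|)$ representations $u=s^{-1}s'$ with $s,s'\in I$.

Let $Y_0$ be the set of elements with at most $2M^2$ conjugates. The elements outside $Y_0$ account for at most $|N|^2/(2M^2)\le|I|^2/2$ pairs $(s,s')$. Hence $|Y_0|\ge|I|/2\ge|N|/(2M)$. A maximal family of disjoint translates $g_iY_0$ has at most $2M$ members, and the sets $g_iY_0Y_0^{-1}$ cover $N$. Choose the cells inside these sets. Then $s^{-1}s'$ is a product of four elements of $Y_0$, so it lies in $Y$. For the last claim, take the cell containing the most elements of $\Gamma$.
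\end{proof}

\begin{lem}\label{structure}
Let $\Gamma$ be a subgroup of $N$ of $2$-rank at most $r$. Then $\Gamma$ has a normal subgroup $O$ of odd order and a normal abelian $2$-subgroup $A$ such that $\log[\Gamma:O\times A]\ll(r+1)\lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{cells}, the number $k(\Gamma)$ of conjugacy classes of $\Gamma$ is at least $|\Gamma|/(2Mw)$. Guralnick and Robinson~\cite[Theorem 10]{GR} proved that $k(\Gamma)/|\Gamma|\le[\Gamma:F(\Gamma)]^{-1/2}$, where $F(\Gamma)$ is the Fitting subgroup. So $[\Gamma:F(\Gamma)]\le(2Mw)^2$. Write $F(\Gamma)=O\times Q$, with $|O|$ odd and $Q$ a $2$-group.

Let $A_0$ be a maximal abelian normal subgroup of $Q$, so that $\Cen_Q(A_0)=A_0$. The subgroup $A_1=\langle A_0\cap Y\rangle$ has index at most $2M$ in $A_0$. By Burnside's basis theorem it is generated by at most $r$ elements of $Y$, so $[Q:\Cen_Q(A_1)]\le w^r$.

An element $u\in\Cen_Q(A_1)$ is determined modulo $A_0$ by the homomorphism $a\mapsto a^{-1}u^{-1}au$ from $A_0/A_1$ to $A_0$. There are at most $(2M)^r$ such homomorphisms, since $A_0$ is a product of at most $r$ cyclic groups. Thus $[Q:A_0]\le(2Mw)^r$. By the Chermak--Delgado theorem~\cite[Theorem 1.41]{Is}, $Q$ has a characteristic abelian subgroup $A$ of index at most $[Q:A_0]^2$.
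\end{proof}

\begin{lem}\label{values}
For each $r\ge0$ there is a set $\mathcal V_r$, depending only on $X$ and $r$, such that
\[\log|\mathcal V_r|\ll M\lambda(\lambda+r),\]
and $r_2^N(g)\in\mathcal V_r$ whenever $g\in N$ and $\Cen_N(g)$ has $2$-rank at most $r$.
\end{lem}
\begin{proof}
All square roots of $g$ lie in $\Gamma=\Cen_N(g)$. Take $O$ and $A$ from Lemma~\ref{structure}. For a square root $s$, let $\rho(s)$ be the number of square roots of $g$ in the coset $sOA$. This is the number of elements of $O\times A$ inverted by $s$. An automorphism of order at most $2$ of a group of odd order inverts as many elements as the index of its fixed subgroup~\cite[Lemma 10.4.1]{Gor}. Therefore
\[\rho(s)=[O:\Cen_O(s)]\,|A_s|,\qquad A_s=\{a\in A\colon s^{-1}as=a^{-1}\}.\]
In particular $\rho(s)$ divides $|N|$, so it belongs to $\mathcal N$.

Let $s$ and $s'=su$ be square roots of $g$ in the same cell. The subgroups $A_s$ and $A_{s'}$ have the same intersection with $\Cen_N(u)$, and this intersection has index at most $w$ in each of them. The same holds for $\Cen_O(s)$ and $\Cen_O(s')$. So $\rho(s')/\rho(s)=i/j$, where $i,j\le w^2$ are positive integers whose prime factors divide $|N|$. Every such $j$ divides
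\[J=\prod_{\ell\mid|N|}\ell^{\lfloor2\log w/\log\ell\rfloor},\]
the product being over primes. By Lemma~\ref{radical}, $\log J\ll\lambda^2$.

Choose one square root in each coset of $OA$ that contains any, and group the chosen roots by cells. This gives
\[J\,r_2^N(g)=\sum_{i\le2M}k_i\rho_i,\qquad\rho_i\in\mathcal N,\qquad k_i\in\Z,\quad0\le k_i\le Jw^2[\Gamma:OA].\]
Here $J$ is determined by $|N|\in\mathcal N$. The logarithm of the number of possibilities for each pair $(k_i,\rho_i)$ is $\ll\lambda^2+r\lambda$. The lemma follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{false}}
\begin{proof}[Proof of Proposition~\ref{converse}]
By Lemma~\ref{bigprime}, it suffices to count the primes $p$ for which $|N|$ has no prime factor greater than $p$. The prime $p$ is the largest prime factor of $r_2^N(y)-r_2^N(x)=bp$. So it is enough to count the possible pairs $\{r_2^N(x),r_2^N(y)\}$.

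Since $1\le b\le M$, Lemma~\ref{facts}(3) shows that one of $\Cen_N(x)$ and $\Cen_N(y)$ has $2$-rank at most $2\log_2M$. By Lemma~\ref{values}, the corresponding member of the pair takes at most
\[\exp(O(M\lambda^2))=\exp(O(\sqrt\Lambda/\lambda))\]
values. Let $r$ be the $2$-rank of the other centralizer. If $r\le\sqrt\Lambda$, the same lemma leaves at most $\exp(O(\Lambda/\lambda^2))=X^{o(1)}$ values for the other member. If $r>\sqrt\Lambda$, that member is a multiple of $2^{\lceil\sqrt\Lambda/2\rceil}$ in $[0,MX]$, by Lemma~\ref{facts}(3). The number of pairs is thus at most
\[\exp(O(\sqrt\Lambda/\lambda))\bigl(X^{o(1)}+MX2^{-\sqrt\Lambda/2}\bigr)\ll X\exp(-\sqrt\Lambda/4).\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
By Proposition~\ref{converse} and Lemma~\ref{fewlinked}, only $O(X/(\Lambda\lambda^4))$ primes $p\in(X/2,X]$ have $n_p\le Mp^2$. For large $X$ we have $M\ge\sqrt{\log p}/(\log\log p)^3$ throughout this interval. Summing over dyadic intervals completes the proof.
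\end{proof}

\begin{proof}[Proof of Corollary~\ref{false}]
The bound on $n_7$ is Example~\ref{mersenne}, and $n_7^*=2016$ is recorded in~\cite[\S5]{Hay}.

Let $H=\Lambda^{1/3}$, and let $p\in(X/2,X]$ be a prime with $n_p^*\le H^2p^2$. The minimizing $n$ satisfies $\{n,n-1\}=\{kp,kp\pm1\}$ with $k\le H$, and $P_n\le H^2$. If $kp\pm1$ has a prime factor $q>p$, then $p$ and $q$ are $H$-linked. By Lemma~\ref{fewlinked}, this happens for $o(X/\Lambda)$ primes $p$. Otherwise $\mathrm{rad}(kp\pm1)$ divides $2P_n\le2H^2$, which leaves at most $\exp(O(\lambda^2))$ possibilities for $kp\pm1$ and for $p$. So $n_p^*>p^2(\log p)^{2/3}$ for almost all $p$, and we conclude by Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks and open questions}
Question 2 of~\cite{Hay} asks for groups satisfying $\mathcal P(n;x,y)$ for every squarefree $n\ge2$. The construction in \S\ref{constructions} provides them for all even $n\ge6$; we have not treated odd $n$. Our results also leave the following problems open.

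\medskip
\noindent\textbf{Question 1.} \emph{Is $n_p\le p^2(\log p)^{O(1)}$ for all odd primes $p$?} By~\eqref{linkbound}, Cram\'er's conjecture on prime gaps would give $n_p\le p^2(\log p)^{2+o(1)}$.

\medskip
\noindent\textbf{Question 2.} \emph{Can the factor $\gcd(d,\varphi(d))$ be removed from Theorem~\ref{alld}?} This would give $n_d=d^{2+o(1)}$ without exception.

\medskip
\noindent\textbf{Question 3.} \emph{Is $n_p\ge16p(p-1)$ for all odd primes $p$, and is $n_7=896$?}

\end{document}
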